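\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Hilb}{\mathrm{Hilb}_2}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Stable degenerations of Fano surfaces of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The component of the moduli space of stable surfaces which contains the Fano surfaces of lines on cubic threefolds is determined, up to normalization. It is obtained from the wonderful compactification of the moduli space of cubic threefolds by contracting one divisor along a ruling. Its boundary consists of six divisors. Their general members are computed, and are built from products and symmetric squares of curves.
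\end{abstract}

\section{Introduction}

Consider a family of smooth complex cubic threefolds over a punctured disk. The lines on each member are parameterized by its {\em Fano surface}, a smooth surface with ample canonical class, $K^2=45$ and $\chi(\sh{O})=6$. After a base change these surfaces have a unique stable limit in the sense of \cite{ksb}. A Fano surface determines its cubic, and its small deformations are again Fano surfaces (\cite{cg}; \cite{huy}, Chapter 5). The Fano surfaces and their stable limits therefore fill a ten-dimensional irreducible component $M_F$ of the moduli space of stable surfaces. This component compactifies the moduli space of cubic threefolds.

This article determines its normalization $M_F^\nu$. The answer is given in terms of the wonderful compactification $\tM$ of Casalaina-Martin and Laza \cite{cml}, an explicit blowup of the GIT quotient. The boundary of $\tM$ has seven components. Six of them, $\Delta_{A_1},\dots,\Delta_{A_5}$ and $\Delta_{D_4}$, correspond to isolated singularities. The last, $\Delta_H$, corresponds to the chordal cubic. We prove the following.
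\begin{enumerate}
\item The stable limit depends only on the limit point in $\tM$. More precisely, there is a morphism $\psi:\tM\to M_F^\nu$ (Theorem \ref{extension}).
\item The divisor $\Delta_{A_5}$ is a product $\Pro^1\times\sh{T}$. The morphism $\psi$ contracts the lines $\Pro^1\times\{\mathrm{pt}\}$ and no other curves, and is an isomorphism away from $\Delta_{A_5}$ (Theorem \ref{main}).
\item The boundary of $M_F$ has exactly six irreducible components. Their general members are listed in Theorem \ref{list}.
\end{enumerate}
It follows that $M_F^\nu$ maps to the compactified ball quotient of \cite{act,ls} and to the second Voronoi compactification of $\sh{A}_5$, but not to the GIT quotient. We do not decide whether $M_F$ itself is normal.

The Fano scheme of a GIT limit is stable only if that limit is at worst nodal. We show that in general it is locally a product of plane curves, a Hilbert scheme of two points on a plane curve, or one further explicit surface. These models are weighted homogeneous, which allows simultaneous stable reduction by induction. We then carry out the minimal model program at a general point of each boundary divisor. Positivity of the CM line bundle carries this information to the deeper strata.

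The starting point is van Opstall's study of stable limits of symmetric squares \cite{vo}. We use his Hilbert scheme model locally, and his log products and log symmetric squares are the building blocks of our limits. Other explicit compactifications for surfaces of general type, such as those in \cite{ap,fnwz}, treat abelian covers through their branch divisors. The Fano schemes of nodal and cuspidal cubics are described in \cite{cg,gk}. Collino \cite{col} found the semistable model for a general degeneration to the chordal cubic, which we rederive below. The corresponding problem for intermediate Jacobians was solved in \cite{cml,cghl}. That map also contracts $\Delta_{A_4}$ and $\Delta_{D_4}$, so the stable surface retains more than the degenerate abelian variety does.

\section{Stable surfaces and cubic threefolds}

We work over $\C$. Local statements refer to the \'etale topology. By Artin approximation, isomorphisms of germs may be constructed formally or analytically.

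\subsection{Locally stable families}

A flat morphism $Y\to B$ to a normal variety is {\em locally stable} if its fibers are semi-log canonical (slc) and $K_{Y/B}$ is $\Q$-Cartier. It is {\em stable} if it is also projective and $K_{Y/B}$ is relatively ample. The same words apply to pairs. The components of the normalization of an slc surface always carry the conductor as boundary divisor. We need three facts.
\begin{itemize}
\item[(S1)] Let $B$ be smooth and $Y$ normal. Then $Y\to B$ is locally stable over $b$ if and only if the pair formed by $Y$ and the pullback of the coordinate hyperplanes at $b$ is log canonical. One system of coordinates suffices (\cite{kol}, 4.54--4.55).
\item[(S2)] Let $Y\to B$ be projective and locally stable, with $B$ smooth and with general fiber smooth and of general type. Then its relative canonical model exists and is a stable family (\cite{bchm}; \cite{kol}, 4.57).
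\item[(S3)] For a stable family of surface pairs $\pi:(Y,D)\to B$ over a normal projective variety, the class $\kappa=\pi_*((K_{Y/B}+D)^3)$ is nef. It has degree zero on a curve exactly when the moduli map is constant on that curve. The components of the normalization of $Y$ are stable families, and their classes $\kappa$ add up to that of $Y$ \cite{px}.
\end{itemize}
The {\em canonical modification} of a variety $V$ is the relative canonical model over $V$ of a resolution. It exists by \cite{bchm} and commutes with smooth morphisms. Suppose $Y'\to V$ is proper and bimeromorphic, $Y'$ has canonical singularities, and $K_{Y'}$ is relatively nef. By the negativity lemma, the canonical modification is then obtained from $Y'$ by contracting the $K$-trivial curves in the fibers.

\subsection{The wonderful compactification}\label{wonderful}

We recall the construction of \cite{cml}, using root systems as in \cite{cml2,cghl}. For the facts about cubics see also \cite{all,act}.

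A cubic threefold is GIT stable exactly when its singularities have types $A_1,\dots,A_4$. The other polystable cubics are one with three $D_4$ points and a family parameterized by $\Pro^1$. The members of this family have two $A_5$ points exchanged by an automorphism, and one of them has a node as well. The only exception is the {\em chordal cubic}, the secant variety of the rational normal quartic.

Blow up the orbit of the chordal cubic in the space of semistable cubics, and let $P$ be the semistable locus of the blowup. A point of the exceptional divisor $\{\sigma=0\}$ is a chordal cubic together with a semistable binary form of degree 12 on the quartic. The other points of $P$ are cubics with singularities of types $A_1,\dots,A_5,D_4$.

Near a singular point $p$ of one of these cubics, a family of cubics over $B$ has an equation $ac=\varphi(x,y)$ with coefficients in $\sh{O}_B$. The family of plane curve germs $\sh{C}_p=\{\varphi=0\}$ is well defined up to isomorphism. Over $P$, at a singular point of a chordal cubic, it has the form $y^2=\sigma f(x)$, where $f|_{\sigma=0}$ is the binary form. We count a root of multiplicity $n+1\geq2$ as a singularity of type $A_n$, with deformation $y^2=f(x)$. With this convention, both $P$ and its exceptional divisor deform the singularities of each of their points versally and independently.

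The versal base of a simple singularity is $\h/W$, where $\h$ is the reflection representation of the Weyl group $W$. Blow up the subspaces of $\h$ cut out by irreducible root subsystems, in order of increasing dimension. The result $\tilde\h$ is smooth, and the mirrors pull back to a normal crossings divisor. It is a line bundle over its fiber $\tilde\h_0$ above the origin. Near any point of $\h$ the construction is, up to a smooth factor, the product of those for the singularities of the corresponding fiber. The pullbacks of the spaces $\prod_p\tilde\h_p/W_p$ glue to a projective birational morphism $\widetilde P\to P$.

The connected stabilizer of a polystable point scales the spaces $\h_p$ of type $A_5$ or $D_4$ by characters whose product is trivial. It therefore acts trivially on the fiber of $\widetilde P\to P$ and on the local equation of the exceptional divisor of each type. So all of $\widetilde P$ is semistable for the usual linearization, and there is a normal projective good quotient
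\[
\tM=\widetilde P/\!/\mathrm{PGL}_5 .
\]

A point of $\tilde\h_0$, for a singularity other than a node, determines a {\em tail}. This is the stable pointed curve which replaces the singular point in the stable reduction of $\sh{C}_p$ (\cite{cml2}; see also Proposition \ref{good}). For $A_n$ we have $\tilde\h_0=\overline M_{0,n+2}$, and the tail is the stabilized admissible double cover. It has genus $\lfloor n/2\rfloor$, with one marked point if $n$ is even and two if $n$ is odd, and it determines the point of $\tilde\h_0/W$.

For $D_4$, one starts from a plane cubic which is not a cone, marks its intersection with a transverse line, inserts tails at its singular points and stabilizes. The result determines the point of $\tilde\h_0$ up to finitely many choices. Indeed, stabilization contracts a component only when the cubic is a conic with a tangent line. In that case the marked cubic has no moduli, and the tail of the tacnode survives with both of its points.

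Thus a point of $\tM$ is, up to finitely many choices, a polystable point of $P$ together with its tails. We also have
\[
\Delta_H\cong\overline M_{0,12}/S_{12},\qquad
\Delta_{A_5}\cong\Pro^1\times\sh{T},\qquad
\sh{T}=\mathrm{Sym}^2(\overline M_{0,7}/S_6).
\]
Here $\Pro^1$ records the polystable point and $\sh{T}$ the two tails. A general point of $\Delta_{A_n}$ or $\Delta_{D_4}$ is the image of a general cubic with a single singular point of that type, together with a general tail.

\subsection{Projection from a singular point}\label{projection}

Let $p$ be a singular point of a cubic $X$ with isolated singularities as above, and write the equation as $sQ+\Psi$, where $s$ is the coordinate which is nonzero at $p$. The lines through $p$ form the reduced curve $\Gamma_p=\{Q=\Psi=0\}\subset\Pro^3$. It is canonically embedded and determines $X$. Away from $\mathrm{Sing}\,Q$, its singular points are the lines joining $p$ to the other singular points of $X$, and they have the same types (\cite{cml}, \S3.1).

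If $p$ has type $A_n$ with $n\geq3$, the equation can be written as
\begin{equation}\label{eq:an}
sQ(z)+l_1(z)\tau^2+2l_2(z)\tau+l_3(z),\qquad z=(z_1,z_2,z_3),\quad \deg l_i=i.
\end{equation}
Restricted to the conic $Q=0$, the discriminant $\delta=l_2^2-l_1l_3$ is a binary octic. We have $n\geq4$ when $l_1$ has a double zero on the conic, and $n\geq5$ when $l_2$ also vanishes there. The curve $\Gamma_p$ has an $A_{n-2}$ point at the vertex of the cone $Q=0$.

Suppose that $\Gamma_p$ contains no line. For $Z\in\Hilb(\Gamma_p)$, let $u$ be the equation of $Z$ on the line $\langle Z\rangle$. On the plane spanned by $p$ and $Z$ the cubic factors as $u\cdot(\alpha s+\gamma)$, where $\alpha u$ and $\gamma u$ are the restrictions of $Q$ and $\Psi$. The residual line defines the classical morphism
\[
\Hilb(\Gamma_p)\to F(X)
\]
to the Fano scheme. It maps $\{Z:\langle Z\rangle\not\subset Q\}$ isomorphically onto $F(X)\setminus\Gamma_p$, with inverse given by projection from $p$.

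Let $C$ be the normalization of $\Gamma_p$. The normalization of $\Hilb(\Gamma_p)$ is obtained from $C^{(2)}$ by taking the normalized graph of the slope $(y_1-y_2)/(x_1-x_2)$ at each singular point.
\begin{itemize}
\item At a node with preimages $p_1,p_2$, this blows up $p_1+p_2$.
\item At a cusp with preimage $p_1$, the slope is $(e_1^2-e_2)/e_1$ in symmetric coordinates, and we blow up $2p_1$.
\item At a tacnode $y=\pm x^2$, the slope is $(x_1^2+x_2^2)/(x_1-x_2)$. We blow up $p_1+p_2$, then the point $x_1=x_2$ of the exceptional curve $N$, and contract $N$.
\end{itemize}

\section{Fano schemes of singular cubics}

Let $\sh{F}\to B$ be the relative Fano scheme of a family of cubics $\Phi=0$.

\subsection{Local models}

For a function $f(x)$ with coefficients in $\sh{O}_B$, put
\[
U_f=\{(u,v):u=x^2+u_1x+u_0,\ v=v_1x+v_0,\ u\mid v^2-f\}.
\]
This is the open subset of the relative $\Hilb$ of $y^2=f(x)$ consisting of the subschemes which embed in the $x$-line.

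A deformation of a $D_4$ curve can be written as $\varphi=x^2y+kx+g(y)$, with $g$ a monic cubic. For such a family put
\[
V_\varphi=\{(a,c):a=a_1x+a_0,\ c=c_1x+c_0,\ ac=\varphi(x,a_1c_1)\}.
\]

Let $\ell$ be a line on a fiber $X$, not contained in $\mathrm{Sing}\,X$. The partial derivatives of $\Phi$ are quadrics, so they cut out a subscheme $Z_\ell\subset\ell$ of length at most two. If $Z_\ell$ is empty, then $\sh{F}\to B$ is smooth at $\ell$. We call $\ell$ {\em special} if $Z_\ell=2p$, that is, if $\ell$ lies in the kernel of the Hessian at $p$.

\begin{proposition}\label{local}
The germ of $\sh{F}$ at $\ell$ is isomorphic over $B$ to that of
\begin{enumerate}
\item $\sh{C}_p\times\A^1$, if $Z_\ell=p$;
\item $\sh{C}_p\times_B\sh{C}_q$, if $Z_\ell=p+q$ with $p\neq q$;
\item $U_f$ at $(x^2,0)$, if $Z_\ell=2p$ and $\sh{C}_p$ is $y^2=f(x)$;
\item $V_\varphi$ at $(0,0)$, if $Z_\ell=2p$ and $p$ has type $D_4$.
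\end{enumerate}
In the first two cases, if $p$ extends to a section of singular points, then the lines through this section are those whose coordinate in $\sh{C}_p$ is $p$.
\end{proposition}

\begin{proof}
Use affine coordinates $(\tau,z_1,z_2,z_3)$ with $\ell=\{z=0\}$. A nearby line $m$ is given by $z_i=\alpha_i+\beta_i\tau$.

In the first two cases we may assume that the equation of $X$ is, respectively,
\[
\tau(z_3+\tau z_2)+O(z^2),\qquad \tau(\tau-1)z_3+O(z^2).
\]
The Morse lemma in the variables $(\tau,z_3)$ gives $\Phi=ac-\varphi(z_1,z_2)$ near $p$, where $a$ restricts to a coordinate on $\ell$. Let $m(p)$ be the point at which $m$ meets $a=0$. Define $m(q)$ in the same way.

In the first case, let $\Lambda$ be the locus of lines on which $\Phi$ is constant. Its equations linearize to $\alpha_3=\beta_3+\alpha_2=\beta_2=0$. So $\Lambda$ is smooth over $B$, with coordinates $z_1(m(p))$, $z_2(m(p))$ and $\beta_1$, and $\sh{F}\subset\Lambda$ is defined by $\varphi=0$.

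In the second case, let $\Lambda$ be the locus where the derivative of $\Phi|_m$ vanishes at $m(p)$ and $m(q)$. Its equations linearize to $\alpha_3=\beta_3=0$, so the values of $z_1,z_2$ at these two points are coordinates on it. A cubic polynomial with two distinct double roots is zero. Hence $\sh{F}\subset\Lambda$ is defined by the equations of $\sh{C}_p$ and $\sh{C}_q$.

For the last assertion, suppose that $m$ lies on the cubic and that $d\varphi$ vanishes at $m(p)$. Differentiating $\Phi|_m$ gives $c=0$ there, so $m(p)$ is a singular point of the cubic. The converse is clear.

Now let $\ell$ be special, so that $X$ has equation $\tau^2z_3+O(z^2)$. We use the idea behind the finite-dimensional models for arc spaces of Grinberg and Kazhdan \cite{grk}. Let $N$ be the module of formal normal vector fields along $\ell$ at $p$ which are killed by $d\Phi$. It has basis $\partial_{z_1},\partial_{z_2}$. By a {\em slice} we mean a family of curve germs $m_\lambda$ deforming $\ell$, parameterized by a germ $\Lambda$ smooth of dimension four over $B$, such that:
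\begin{itemize}
\item $\Phi|_{m_\lambda}=r_0(\lambda)e_0+r_1(\lambda)e_1$, where the functions $e_i(\lambda,\tau)$ restrict to a basis of $\sh{O}_\ell/\tau^2$;
\item the relative tangent space of $\Lambda$ maps isomorphically to $N/\tau^2N$.
\end{itemize}
We claim that $F_\Lambda=\{r_0=r_1=0\}$ does not depend on the slice.

Let $A$ be an Artin local $\sh{O}_B$-algebra, and let $\sh{Z}(A)$ be the set of solutions $z(\tau)\in\mathfrak{m}_A[[\tau]]^3$ of $\Phi=0$. For $h\in\mathfrak{m}_A[[\tau]]^2$, the automorphism
\[
g_h=\exp\sum_{i=1}^2h_i(\tau)\,(\Phi_{z_3}\partial_{z_i}-\Phi_{z_i}\partial_{z_3})
\]
preserves $\Phi$ and $\tau$. We show by induction on the length of $A$ that $(\lambda,h)\mapsto g_hm_\lambda$ is a bijection $F_\Lambda(A)\times\mathfrak{m}_A[[\tau]]^2\to\sh{Z}(A)$.

Let $I\subset A$ be a nonzero ideal killed by $\mathfrak{m}_A$. Given $m\in\sh{Z}(A)$, lift the corresponding pair $(\lambda,h)$ arbitrarily from $A/I$. Then $g_h^{-1}m=m_\lambda+\epsilon$ with $\epsilon\in I[[\tau]]^3$, and
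\[
r_0e_0+r_1e_1+\tau^2\epsilon_3=0.
\]
Since $r_0,r_1\in I$, this forces $r_0=r_1=\epsilon_3=0$. Changing the lift of $h$ changes $\epsilon$ by an arbitrary element of $I\otimes\tau^2N$, and changing the lift of $\lambda$ supplies a complement. Exactly one choice therefore gives $\epsilon=0$.

For two slices we obtain formal maps $F_\Lambda\to\sh{Z}\to F_{\Lambda'}$ and $F_{\Lambda'}\to\sh{Z}\to F_\Lambda$ over $B$ which are bijective on relative tangent spaces. Both are closed embeddings, so both are isomorphisms. This proves the claim.

The lines on which $\Phi$ has degree at most one form a slice with $F_\Lambda=\sh{F}$. It remains to give a second slice in each case.

In case (3), write the equation as $y^2-ac=f(x)$. Then $x$ is a coordinate on $\ell$, and $a,y,c$ generate the ideal $(x^2)$ there. After an orthogonal transformation of $(a,y,c)$ depending on $x$, we may assume that $a=x^2$ and $y=0$ on $\ell$. Take $a=u$, $y=v$, and let $c$ be the quotient of $v^2-f$ by $u$. This is a slice with $F_\Lambda=U_f$.

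In case (4), write the equation as $ac=\varphi(x,y)$, using the Morse lemma in $z_1,z_2$. Since $\Phi_{z_1}$ and $\Phi_{z_2}$ vanish on $\ell$, so do $a$ and $c$. Thus $\ell$ is a branch of the $D_4$ curve, which by symmetry we may take to be $y=0$. Taking $a,c$ linear in $x$ and $y=a_1c_1$ gives a slice with $F_\Lambda=V_\varphi$.
\end{proof}

The central fibers of these models are surfaces. Since $\sh{F}$ is cut out by four equations in the Grassmannian, it is flat for every family induced from $P$. Its dualizing sheaf is the Pl\"ucker bundle. In particular, the Fano scheme of a nodal cubic is a stable surface.

\subsection{Simultaneous stable reduction}

Let $B$ be smooth, with a normal crossings divisor whose complement is $B^\circ$. A {\em Kummer cover} of $B$ extracts roots of the local equations of this divisor.

\begin{definition}
Let $V\to B$ be flat, and smooth over $B^\circ$. A {\em model} of $V$ is a projective birational morphism $Y\to V$, an isomorphism over $B^\circ$, such that $Y\to B$ is locally stable. We call $V$ {\em good} at a point if a neighborhood of that point has a model after a Kummer cover.
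\end{definition}

Models and goodness are preserved by base changes $B_1\to B$ which take $B_1^\circ$ to $B^\circ$.

\begin{lemma}\label{glue}
If $V$ is of finite type and good at every point, then, locally on $B$ and after one Kummer cover, its canonical modification is a model.
\end{lemma}

\begin{proof}
Finitely many neighborhoods suffice, so one Kummer cover works for all. Let $Y'$ be a model of one of them. It is smooth over $B^\circ$, and by (S1) it is log canonical even after adding the pullback of $B\setminus B^\circ$, which is Cartier. So $Y'$ has canonical singularities, and the canonical modification is its relative canonical model over $V$. Passing to this model does not decrease discrepancies, also for boundaries pulled back from $B$. Now apply (S1) again.
\end{proof}

\begin{lemma}\label{scaling}
Let $V\to B\times\A^1$ be affine, let $d$ be the coordinate on $\A^1$, and add $d=0$ to the boundary of the base. Suppose that $\Gm$ acts on $V$ over $B$ with nonnegative weights, and that $d$ has weight one. If $V$ is good away from the fixed locus $V^0$, then it is good everywhere.
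\end{lemma}

\begin{proof}
Make a Kummer cover, and replace $\Gm$ by the corresponding cover so that $d$ still has weight one. By Lemma \ref{glue} we may assume that the canonical modification $Y$ of $V\setminus V^0$ is a model. The action lifts to $Y$.

Let $e$ be a new coordinate of weight $-1$. The map $(v,e)\mapsto e\cdot v$ identifies $((V\setminus V^0)\times\A^1)/\Gm$ with the weighted blowup of $V$ along $V^0$. Hence
\[
Y_1=(Y\times\A^1)/\Gm\longrightarrow V
\]
is projective, birational, and an isomorphism over the interior of the base. Its map to the base is induced by
\[
Y\times\A^1\longrightarrow B\times\A^2\longrightarrow B\times\A^1,\qquad (b,d,e)\mapsto(b,de).
\]
The first arrow is locally stable. The second pulls coordinate hyperplanes back to a reduced normal crossings divisor. So the composite satisfies the criterion (S1). The action has finite stabilizers and is free outside the codimension two locus $d=e=0$. Therefore $Y_1$ satisfies the criterion as well.
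\end{proof}

Call a family of curves over $B$ {\em prepared} if it is smooth over $B^\circ$ and is induced from the weighted homogeneous versal family by a map $B\to\tilde\h$. It is then prepared at each singular point of each fiber.

\begin{proposition}\label{good}
A prepared family $y^2=f(x)$ of type $A_n$ is good, and so is $U_f$. The same holds for $y^2=\sigma f(x)$ and $U_{\sigma f}$, if $\sigma$ is invertible on $B^\circ$. A prepared family $\varphi=0$ of type $D_4$ is good, and so is $V_\varphi$.
\end{proposition}

\begin{proof}
We use induction on the Milnor number. Smooth and nodal families are locally stable, as are their relative Hilbert schemes of two points (\cite{vo}, \S3).

In the other cases, work near a point of $B$ which maps to $0\in\h$. Since the map lifts to $\tilde\h$, it is a monomial times a map $h':B\to\h\setminus\{0\}$. After a Kummer cover, the family is pulled back from the prepared family over $B\times\A^1$ defined by $d^2h'$. The curve, $U_f$ and $V_\varphi$ are then homogeneous with positive weights. For $U_f$ the weights of $(u_1,u_0,v_1,v_0)$ are $(2,4,n-1,n+1)$. For $V_\varphi$ those of $(a_1,c_1,a_0,c_0)$ are $(2,2,6,6)$. By Lemma \ref{scaling} it suffices to treat the points which are not fixed.

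For the curve, such a point is smooth or has smaller Milnor number. This settles the curves, and hence their fibered products, since a product of nodal curves is slc.

At a point of $U_f$ where $u$ has distinct roots, $U_f$ is such a product. Suppose $u=(x-x_0)^2$. If $f$ vanishes to order at most two at $x_0$, we are in the smooth or nodal case. Otherwise $v=v_1(x-x_0)$. If $v_1\neq0$, then $v^2-f$ has exactly a double root at $x_0$. It determines $u$ nearby, so $U_f$ is smooth over the base. If $v_1=0$ and the point is not fixed, then $x_0$ is a root of multiplicity less than $n+1$. Absorbing the square root of a unit in $v$, we replace $f$ by its Weierstrass polynomial at $x_0$ and use induction.

The scheme $V_\varphi$ is an open subset of the Fano scheme of the cubics $ac=\varphi(x,y)$. Indeed, on a line parameterized by $x$, the slope of $y$ is a root of $\beta+\beta^3$, and $V_\varphi$ is the part where it is zero. These lines meet infinity at smooth points of the cubic. At a point which is not fixed, $V_\varphi$ is therefore smooth over the base or falls under cases (1)--(3) of Proposition \ref{local}, which have been treated.

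Finally, we may take $\sigma=d^2$. The curve $y^2=d^2f$ is the finite birational image of $y^2=f$. On $U_{d^2f}$, give $v$ and $d$ weight one and $u$ weight zero. Where $d\neq0$ we have $U_f$. Where $d=0$ and $v\neq0$, the family is smooth as above. Lemma \ref{scaling} applies.
\end{proof}

\begin{theorem}\label{extension}
The map $X\mapsto F(X)$ extends to a birational morphism $\psi:\tM\to M_F^\nu$.
\end{theorem}

\begin{proof}
Locally $\widetilde P$ is a finite quotient of the smooth variety $B$ obtained by pulling back $\prod\tilde\h_p$. The family $\sh{F}\to B$ is good by Propositions \ref{local} and \ref{good}. By Lemma \ref{glue} and (S2), it is birational after a Kummer cover to a stable family, unchanged over $B^\circ$. So the rational map $\widetilde P\dashrightarrow M_F^\nu$ becomes regular on local finite covers. It is regular because $\widetilde P$ is normal. Being invariant, it descends to $\tM$. It is birational because a smooth Fano surface determines its cubic.
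\end{proof}

\section{Stability}

\subsection{Surfaces built from pointed curves}

Following \cite{vo}, the {\em log product} of pointed curves $(C;p_i)$ and $(T;q_j)$ is $C\times T$ with boundary $\sum p_i\times T+\sum C\times q_j$. We call the points $(p_i,q_j)$ its {\em corners}. In the following constructions the boundary is replaced by its strict transform, unless we say otherwise.

\begin{definition}
If both curves have $k$ marked points, $\Pi(C,T)$ is the blowup of the log product at the $k$ corners $(p_i,q_i)$. If $k=1$, then $\Pi'(C,T)$ is the weighted blowup of the corner, with weight two for the coordinate on $C$ and weight one for that on $T$.

For a smooth hyperelliptic curve $C$, let $G\subset C^{(2)}$ be the rational curve formed by the $g^1_2$, so that $G^2=1-g$. Contracting $G$ gives the surface $W(C)\subset\mathrm{Pic}^2C$. If $C$ is pointed, its boundary is $\sum(p_i+C)$.

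If $C$ has genus two and $p_1+p_2\in G$, blow up $p_1+p_2$ in $C^{(2)}$ and then contract the $(-2)$-curve $G$. The result is denoted $J(C)$. Its boundary consists of the two curves $p_i+C$ and the exceptional curve $N$.
\end{definition}

Write $d_C$ for the degree of the log canonical class of a pointed curve $C$.

\begin{lemma}\label{nef}
Blow up a log product of stable pointed curves at $k$ corners, no two on the same fiber. If $k\leq2$, or if $k=3$ and the curves have genus one, the log canonical class is nef. It is also nef on $\Pi'(C,T)$.
\end{lemma}

\begin{proof}
Restrict to a normalized component $C'\times T'$ which contains $k'$ of the corners. The class is numerically a sum of $d_{C'}+d_{T'}$ fibers, minus the exceptional curves. The hypotheses give $d_{C'}+d_{T'}\geq k'$. So the class is a sum of fibers and of strict transforms of fibers through the corners. Its degree on such a strict transform is $d_{C'}-1$ or $d_{T'}-1$, which is nonnegative. For $\Pi'$, use the strict transform of $C'\times q_1$, on which the degree is $d_{C'}-\frac12$.
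\end{proof}

\subsection{The canonical modification at a special line}

Let $p$ be an isolated singular point other than a node, and let $T$ be a general tail. By versality there is a smoothing of $X$ over a disk, with coordinate $t$, which has tail $T$ and for which $\sh{C}_p$ is homogeneous. For $A_n$ it is
\[
y^2=\prod(x-h_it)\quad(n\mbox{ odd}),\qquad y^2=\prod(x-h_it^2)\quad(n\mbox{ even}).
\]
For $D_4$ it is the cone over the plane cubic $T$. One weighted blowup gives a semistable family $\sh{C}'\to\sh{C}_p$ with smooth total space. Its central fiber is $T$ with a disk attached at each marked point.

Let $Y$ be the canonical modification of $\sh{F}$, and let $F^\nu$ be the normalization of $F=F(X)$. In cases (1) and (2) of Proposition \ref{local}, $Y$ is obtained by replacing each factor by its semistable model. At special lines we use two standard operations.

\begin{lemma}\label{surgery}
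Let $Z$ be a smooth threefold over the disk and $G$ a smooth surface, such that $G+Z_0$ is a reduced normal crossings divisor. Let $S$ be a component of $Z_0$, and $L\cong\Pro^1$ a component of $G\cap S$. Suppose that $L^2=-1$ on $G$, so that $L$ meets just one other component $S'$, and that $L^2=-j$ on $S$ with $j\in\{1,2\}$.

Then there is a small modification of $Z$ along $L$ which contracts $L$ on both $G$ and $S$. On $S'$ it blows up the ideal $(g,s^j)$, where $g$ and $s$ are equations of $G$ and $S$. The new threefold is terminal, locally stable, and smooth along $G$.
\end{lemma}

\begin{proof}
For $j=1$ this is the Atiyah flop. For $j=2$ it is the inverse of the Francia flip, constructed as follows. Blow up $L$. The exceptional divisor is $\mathbf{F}_1$, and $G$ meets it in the negative section. Flop this section. The exceptional divisor becomes a plane with normal bundle $\sh{O}(-2)$, disjoint from $G$, on which $S$ and $S'$ cut distinct lines. Contract the plane to a point of type $\frac12(1,1,1)$. On $S'$ we have blown up twice along $G$ and contracted the first exceptional curve.
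\end{proof}

\begin{proposition}\label{special}
Over a neighborhood of a special line $\ell$, the family $Y$ is locally stable. The normalization of its central fiber consists of the following surfaces.
\begin{enumerate}
\item Over each branch of $\Gamma_p$, the log product of a pointed disk with $T$, blown up at one corner. The blowup is weighted as in $\Pi'$ for $A_4$, and ordinary for $A_3$, $A_5$ and $D_4$.
\item Over $\ell$, the surface $W(T)$ for $A_4$, the surface $J(T)$ for $A_5$, and nothing for $A_3$ and $D_4$.
\item The surface $F^\nu$, except for $A_5$. In that case $F^\nu$ has an $A_2$ point. Of the two curves in its minimal resolution, one extracts the curve which meets the boundary, and adds it to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first type $A_n$, where $\sh{F}$ is locally $U_f$. We start from the relative $\Hilb$ of $\sh{C}'$. By \cite{vo}, \S3, its central fiber consists of symmetric squares and products of components of $\sh{C}'_0$. Each product of a disk with $T$ is blown up at the corner given by their common node. Call the exceptional curve $R$. Let $G$ be the closure of the locus of pairs $\{(x,y),(x,-y)\}$, and $G_T$ its intersection with $T^{(2)}$.

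If $n$ is odd, the pair consisting of the two nodes is a singular point $\xi_1\eta_1=\xi_2\eta_2=t$ of the total space, where $\xi_1,\xi_2$ are coordinates on the disks. Blow up $(\xi_1,\xi_2)$. In the chart $\xi_2=\lambda\xi_1$ we have $t=\lambda\xi_1\eta_2$ and $G=\{\lambda=1\}$. The exceptional curve $N$ is the intersection of the blowup of $T^{(2)}$ with the blowup of the product of the two disks. The curve $G_T$ has self-intersection $-1$ on $G$, and $-g(T)$ on the blowup of $T^{(2)}$. Apply Lemma \ref{surgery} to it. For $n=5$ this turns $T^{(2)}$ into $J(T)$. For $n=3$ it gives a $\Pro^1$-bundle over $T$, whose boundary consists of two sections and the fiber $N$.

If $n=4$, the Hilbert scheme is smooth. At the node $\xi\eta=t$ it has the chart
\[
(\xi^2-e_1\xi+e_2,\ \eta+m(\xi-e_1)),\qquad t=me_2,\qquad G=\{e_1=0\},
\]
and a symmetric one. So the compact part of the central fiber of $G$ is the chain $R+G_T$, with self-intersections $-2$ and $-1$. Apply the lemma to $G_T$ with $j=1$, and then to $R$ with $j=2$. This turns $T^{(2)}$ into $W(T)$, and the ordinary blowup of the corner into the weighted one.

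In each case we have a threefold $Z$, proper over the fibered symmetric square of $\sh{C}_p$, on which $G$ has irreducible central fiber. The function
\[
v_1=(y_1-y_2)/(x_1-x_2)
\]
has a simple pole along $G$. It is regular at the general point of each component of $Z_0$, because $y$ has greater weight than $x$. So it is a section of $\sh{O}(G)$. Its restriction to $G$ vanishes neither on the general fiber nor at the general point of the central fiber. Hence it vanishes nowhere on $G$. Thus $v_1:Z\to\Pro^1$ is a morphism with polar locus $G$, and $Y'=Z\setminus G$ is proper and birational over $U_f$.

We check $K_{Y'}$ on compact curves. It has degree $1$ on the exceptional curve of an ordinary corner blowup and $\frac12$ on that of a weighted one. On the abelian surface $W(T)$ it is the theta divisor. On $J(T)$ it is $D_1+D_2+3N$, where $D_i$ is the transform of $q_i+T$. This has degree $3$ on $D_i$ and $\frac12$ on $N$, and its support meets every curve. For $n=3$, on the ruled surface, it is numerically a fiber.

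The strict transform of $F$ contains no compact curve except $N$, since the curve created on it by the lemma meets $G$. So $Y=Y'$ for $n=4,5$, while for $n=3$ one contracts the ruled surface onto $T$. For $n=5$, the curve $N$ passes through an $A_1$ point and is a $(-2)$-curve on the minimal resolution. This gives (3).

Now consider $D_4$, where $\sh{F}$ is locally $V_\varphi$. Let $x_0=x/t$ and $y_0=y/t$ be affine coordinates on $T$. Let $q_1,q_2,q_3$ be its points at infinity, with $q_1$ on $y=0$. The function $y_0$ has degree two, with poles $q_2,q_3$. Denote its involution by a bar. As $T$ is general, $\bar q_1\neq q_1$. We have
\[
\varphi(x,ty_0)=ty_0\,(x-tx_0)(x-t\bar x_0).
\]
Blow up the product of $T$ with the disk at $(q_2,0)$ and $(q_3,0)$, and remove the strict transforms of the sections $q_2,q_3$. The resulting surface is proper over the plane with coordinates $y=ty_0$ and $t$. Away from the sections $q_1,\bar q_1$, take over it the threefold $\alpha\gamma=y$, mapped to $V_\varphi$ by
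\[
a=\alpha(x-tx_0),\qquad c=\gamma(x-t\bar x_0).
\]
Near $q_1$ put $z=1/x_0$ and rescale $\alpha$, so that $a=\alpha(zx-t)$ and $\alpha\gamma$ is $t$ times a unit. Add the chart with coordinates $\lambda=1/\alpha$, $a_1$, $a_0$, in which $z=\lambda a_1$ and $t=-\lambda a_0$. Do the same with $\gamma$ near $\bar q_1$.

This gives a smooth threefold $Y'$, birational to $V_\varphi$, with reduced normal crossings central fiber. It is proper over $V_\varphi$. Indeed, along an arc in $V_\varphi$ both $\alpha=a_1$ and $\gamma=c_1$ are bounded away from $q_1,\bar q_1$. Near $q_1$, the function $\gamma$ is bounded, and so is one of $\alpha$ and $1/\alpha$.

The component $\gamma=0$ is $T\times\A^1$, with coordinate $a_1$ on $\A^1$, blown up at $(q_1,0)$. The component $\alpha=0$ is symmetric to it. The other components are affine planes. The only compact curves are the two exceptional curves and $\{\alpha=\gamma=0\}\cong T$, on which $K_{Y'}$ has degrees $1$, $1$ and $2$. So $Y=Y'$.
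\end{proof}

\subsection{Main theorem on stability}

\begin{theorem}\label{list}
The normalization of the stable surface at a general point of each boundary divisor of $\tM$ is as follows. Here $T$ is the tail, and the last column gives $(K+D)^2$ on each component.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{3.7cm}|p{4cm}|l}
 & curves & components & volumes\\ \hline
$A_1$ & $C$ of genus 4 & $C^{(2)}$ & $45$\\
$A_2$ & $C$ of genus 4 with one $g^1_3$ & $C^{(2)}$, \ $C\times T$ & $33+12$\\
$A_3$ & $C$ hyperelliptic of genus 3, with points $p_1,p_2$ & $\mathrm{Bl}_{p_1+p_2}W(C)$, \ $\Pi(C,T)$ & $23+22$\\
$A_4$ & $C$ hyperelliptic of genus 3, with a point $p_1$ & $W(C)$, \ $\Pi'(C,T)$, \ $W(T)$ & $\frac{27}2+\frac{59}2+2$\\
$A_5$ & $C$ of genus 2, with conjugate points $p_1,p_2$ & $J(C)$, \ $\Pi(C,T)$, \ $J(T)$ & $\frac{15}2+30+\frac{15}2$\\
$D_4$ & $C_1,C_2$ of genus 1, each with three points & $\Pi(C_1,C_2)$, \ $\Pi(C_1,T)$, \ $\Pi(C_2,T)$ & $15+15+15$\\
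$H$ & $C$ hyperelliptic of genus 5 & $W(C)$ & $45$
\end{tabular}
\end{center}
In the first two rows the boundary of $C^{(2)}$ consists of the pairs contained in a divisor of a $g^1_3$. The last row holds for every smooth hyperelliptic $C$, and there the stable surface is normal.
\end{theorem}

\begin{proof}
In the first six rows, $X$ is general with one singular point $p$. The curves in the table form the normalization of $\Gamma_p$, marked at the points over special lines. For $A_1$ the surface $F$ is already stable, and it is normalized by $C^{(2)}$ by \S\ref{projection}. In the other cases we find the components of $Y_0$ and check that $K_Y$ is nef.

{\em The strict transform of $F$.} We use \S\ref{projection}. For $A_2$ we get $F^\nu=C^{(2)}$. For $A_3$, $A_4$ and $A_5$, the locus $\langle Z\rangle\subset Q$ consists of $G$ and the curves $p_i+C$. The curve $G$ is contracted to the special line, and $p_i+z$ maps to the conjugate of $z$. Thus $F^\nu$ is the blowup of $W(C)$ at $p_1+p_2$ for $A_3$, and at $2p_1$ for $A_4$.

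For $A_5$, choose the coordinate $x$ on the conic so that $l_1=x^2$ in (\ref{eq:an}). The function $x\tau$ has distinct nonzero limits on the two branches of the tacnode, while $1/\tau$ is a coordinate along its tangent line. So the second blowup of \S\ref{projection} is made at a point of $N$ which lies neither on $G$ nor on a curve $p_i+C$. The $A_2$ point of $F^\nu$ is resolved by $N+G$. By Proposition \ref{special}, the component of $Y_0$ is $J(C)$ blown up at a smooth point of its boundary.

For $D_4$, the curve $\Gamma_p$ is a union of plane cubics $C_1,C_2$ meeting at three collinear points $p_i$. The symmetric squares $C_i^{(2)}$ are mapped into $\Gamma_p$, and $F^\nu=\Pi(C_1,C_2)$.

{\em The components over $\Gamma_p$.} Each is a bundle with fiber $T$ and finite structure group, blown up at one corner over each $p_i$. The bundle is trivial. For $D_4$ this holds because a general tail has no automorphisms. For $A_n$ the only possible monodromy is $y\mapsto-y$. In the trivialization of Proposition \ref{local}(1) at a line $\ell$, the form $dy$ is a square root of the Hessian on $\ell^\perp/\ell$, computed in the three-dimensional quadratic space $E=T_p\Pro^4/\ker Q$. For an isotropic line $\ell\subset E$ there is a canonical isomorphism
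\begin{equation}\label{eq:orient}
\ell^\perp/\ell\cong\det E,
\end{equation}
and the quadratic form induced on $\det E$ does not depend on $\ell$. So the sign of $y$ can be chosen consistently.

The corners which are blown up lie on distinct sections. For $A_3$ and $A_5$, the other corners correspond to the singular point of $F^\nu$, through which each of the two boundary curves passes once. For $D_4$, the boundary curve $C_1\times p_j$ maps to $C_1$ by sending $z$ to the third point on the line $zp_j$. Its two intersections with the rest of the boundary go to the points $p_i$ with $i\neq j$. The corner blown up on the corresponding section therefore lies over $p_j$. We obtain the surfaces $C\times T$, $\Pi$ and $\Pi'$ of the table.

{\em Positivity.} For $A_2$, the class $K_{C^{(2)}}$ is ample (\cite{vo}, Proposition 4.2), and $K+2D$ is the pullback of the ample class $K_F$. So $K+D$ is ample.

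Every other component maps birationally to a product of curves of positive genus, an abelian surface, or the theta divisor of a curve of genus three. On this image $K$ is nef and $K+D$ is ample, and only smooth points are blown up. Hence $K+D$ is positive on every curve which is neither exceptional nor in the boundary. It is positive on the boundary by adjunction. It is also positive on the exceptional curves, with two exceptions where its degree is zero: the curve over $2p_1$ for $A_4$, and the last exceptional curve on the blowup of $J(C)$ for $A_5$. So $K_Y$ is nef, and the map to the canonical model contracts only these curves. The volumes follow from the descriptions.

{\em The chordal cubic.} Add to its equation $t^2$ times a cubic which cuts twelve distinct points on the quartic. The chordal equation is
\[
x_0(x_2x_4-x_3^2)-(x_1^2x_4-2x_1x_2x_3+x_2^3).
\]
Thus the lines through a singular point are parameterized by a double twisted cubic, and they are all secant or tangent to the quartic. Blow up the plane of these lines in $\sh{F}$.

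By Proposition \ref{local}, near a secant the family is $y_i^2=t^2f(x_i)$ for $i=1,2$, and the blowup is smooth over the disk. Near a tangent we blow up $v=t=0$ in $U_{t^2f}$. One chart is $U_f$. In the other, $v=e(x-x_0)$ and $t=de$, and $(x_0,d,e)$ are coordinates near $d=0$. So the total space is smooth. The central fiber consists of the exceptional divisor $S$ and one more smooth surface $S'$, meeting transversally along a rational curve.

The surface $S$ is finite over the plane of secants. Over a secant $\ell$, its points are pairs of square roots of the binary form, one in $\ell^\perp/\ell$ at each end. Apply (\ref{eq:orient}) to the normal bundle of the quartic, whose quadratic form takes values in $\sh{O}(12)$. It identifies these lines, independently of $\ell$, with the fibers of $\sh{O}(6)$. Hence $S=C^{(2)}$, where $C$ is the double cover branched at the twelve points. The double curve is the polar locus of $v_1/t$, which is $G$.

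On $S$ we have $G^2=-4$ and $(K+G)^2=44$. So on $S'$ we have $G^2=4$ and $(K+G)^2=1$. It follows that $S'$ is rational with $K^2=9$. It is therefore a plane, $G$ is a conic, and the normal bundle is $\sh{O}(-2)$. Contracting $S'$ leaves the central fiber $W(C)$, with one point of type $\frac14(1,1)$. Its canonical class pulls back to $K_S+\frac12G$. This is zero on $G$, and positive on all other curves because $K_S$ is ample.
\end{proof}

\section{Global moduli results}

Fix a point $s\in M_F^\nu$. We study the fiber $\psi^{-1}(s)$ through the limits of the components $C\times T$, $\Pi(C,T)$ and $\Pi'(C,T)$ of Theorem \ref{list}.

\begin{lemma}\label{limits}
Let $\Delta$ be one of $\Delta_{A_2},\dots,\Delta_{A_5},\Delta_{D_4}$. Consider arcs which run from the general locus of $\Delta$ to a point of $\psi^{-1}(s)$. Only finitely many stable pointed curves occur as limits of $C$ or $T$ along such arcs. In particular, only finitely many tails occur at points of $\psi^{-1}(s)$.
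\end{lemma}

\begin{proof}
Choose a smooth projective generically finite cover $\Delta'\to\Delta$ over which the stable surfaces, and the pointed curves $C$ and $T$, extend to stable families. Form the log product of these two families of curves, and blow up its corners as in Theorem \ref{list}. The result is a locally stable family of pairs, whose log canonical class is nef on the fibers by Lemma \ref{nef}. Let $\kappa'$ be the pushforward of the cube of this class.

Over a curve meeting the general locus, the log canonical model of this family is a component of the normalized family of stable surfaces. The two have the same cube. Such curves span $N_1(\Delta')$, so $\kappa'$ is numerically the class $\kappa$ of that component. By (S3), $\kappa'$ vanishes on every curve lying over $s$.

Let $\kappa_1$ and $\psi_i$ denote the usual classes on moduli spaces of pointed curves. The log canonical class of the product is trivial on each corner. The cube of an exceptional divisor is $\psi_i(C)+\psi_i(T)$ for an ordinary blowup, and $\frac14\psi_1(C)+\frac12\psi_1(T)$ for the weighted one. Thus
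\[
\kappa'=3d_T\,\kappa_1(C)+3d_C\,\kappa_1(T)-\sum_{i=1}^k\bigl(a\,\psi_i(C)+b\,\psi_i(T)\bigr),\qquad 0<a,b\leq1,
\]
where $k$ is the number of corners blown up. In every case $k<3d_C$ and $k<3d_T$. The class $\kappa_1$ is ample \cite{cor}. The class $\kappa_1-\psi_i$ is nef, being the pullback of $\kappa_1$ under the map forgetting the $i$-th point \cite{ac}. So $\kappa'$ is pulled back from an ample class on the product of the two moduli spaces of curves.

Hence $C$ and $T$ are constant on each connected component of the fiber of $\Delta'$ over $s$. Every arc lifts to $\Delta'$ after a base change, and this proves the first claim. For the second, a tail at a singular point $p$ is the limit of $T$ along an arc in $\widetilde P$ which keeps the singularity $p$ and smooths the others.
\end{proof}

\begin{lemma}\label{stablelocus}
Only finitely many points of $\psi^{-1}(s)$ lie over GIT stable cubics.
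\end{lemma}

\begin{proof}
By Lemma \ref{limits}, it suffices to recover the cubic $X$ up to finitely many choices. A smooth cubic is determined by $F(X)$. If $X$ is nodal, then $F(X)$ is the stable surface, and $\Gamma_p$ is a union of components of its singular locus. This curve determines $X$.

Otherwise choose a singular point $p$ of type $A_n$ with $n\in\{2,3,4\}$ maximal. Take an arc which keeps this singularity and smooths the others. By Proposition \ref{local}(2), the limit $C_0$ of $C$ is obtained as follows. Normalize $\Gamma_p$ at the vertex of the cone and mark the preimages, insert the tails at the other singular points, and stabilize. There are finitely many possibilities for $C_0$. We call nodes and marked points {\em distinguished}.

Let $n=2$. A rational component of $\Gamma_p$ with $j$ cusps and $r$ branches of nodes has degree $2j+r-2$. This is positive, and at least three if $j>0$. So $j+r\geq3$ and nothing is contracted by stabilization. We recover $\Gamma_p$ by replacing some elliptic tails of $C_0$ by cusps.

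Let $n=3$ or $4$, and use (\ref{eq:an}). It is enough to recover the roots of $\delta$ and $l_1$ on the conic. Indeed, the scales of $\delta$ and $l_1$ can be changed by rescaling $\tau$ and the equation. Translating $\tau$ changes $l_2$ by a multiple of $l_1$. Modulo $l_1$, the form $l_2$ is one of finitely many square roots of $\delta$, and then $l_3$ is determined.

The strict transform of $\Gamma_p$ on the resolution of the cone is $l_1\tau^2+2l_2\tau+l_3=0$. Its marked points lie over the zeros of $l_1$. It contains a ruling only if $n=3$, over a zero of $l_1$. In that case the rest of the curve is smooth along the ruling, since there are only double points, and $\delta$ has a root of multiplicity two or three. Every other root of multiplicity $j+1\geq2$ is an $A_j$ point, and is not a zero of $l_1$. So all multiplicities are at most $n+1$.

Let $C'$ be the normalization of $y^2=\delta$. All its points over multiple roots are distinguished, as is at least one point over each zero of $l_1$. If $C'$ has a rational component, then $\delta$ has at least two multiple roots. Thus every rational component has at least two distinguished points, and stabilization contracts only chains. If the components of $C'$ are stable, then $C_0$ leaves finitely many possibilities for $C'$ with its distinguished points. We must also recover the map $C'\to\Pro^1$.
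\begin{itemize}
\item If $C'$ has genus at least two, the map is unique.
\item If $C'$ has genus one, then $\delta$ has a multiple root. One fiber consists of distinguished points, and it determines the map.
\item If $C'$ is connected and rational, two fibers consist of distinguished points, and they determine the map. The multiple roots give at least three distinguished points, unless the multiplicities are $(5,3)$. In that case the zero of $l_1$ gives a third.
\item If $C'$ is disconnected and $\delta$ has at least three roots, then these identify both components with $\Pro^1$.
\end{itemize}
The remaining case is that of multiplicities $(4,4)$. If $n=4$, the configuration consists of three points and has no moduli. If $n=3$ and the marked points lie on the same component, that component has four distinguished points and determines the configuration.

We are left with cubics having three $A_3$ points, at each of which the marked points lie on different components. Here $\Gamma_p=L_1\cup L_2$ is a union of twisted cubics. Identify both with the conic, so that the tacnodes are $0,\infty$ and the marked points are $1\in L_1$ and $\mu\in L_2$. The curve $C_0$ does not see $\mu$, so we use another component of the stable surface.

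Suppose first that the tails are general. By \S\ref{projection}, $F^\nu$ has three components. Two are the planes $L_i^{(2)}$, with triangles as boundary. The third is resolved by the surface $S_\mu$ obtained from $L_1\times L_2$ by blowing up $(1,\mu)$, and blowing up twice along the diagonal at each of $(0,0)$ and $(\infty,\infty)$. Its boundary consists of the six rulings through these three points. The diagonal and the first exceptional curves at $(0,0)$ and $(\infty,\infty)$ are contracted. They are disjoint $(-2)$-curves, each meeting the boundary twice. It follows that $K+D$ pulls back to $-K_{S_\mu}$. This class is zero on the diagonal, and is the sum of the diagonal and a free system. So it is nef, of degree three.

By Proposition \ref{special}, the other components of $Y_0$ are log products of two tails, or log products of a three-pointed line with a tail, blown up at one corner. Hence $K_Y$ is nef by Lemma \ref{nef}, and the anticanonical model of $S_\mu$ is a component of the normalized stable surface. A weak del Pezzo surface has finitely many blowdowns, so this component determines $\mu$ up to finitely many choices.

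Now apply (S3) over a cover of the closure of this locus in $\tM$. The component just found extends to a stable family. By continuity, for all but finitely many $\mu$ its fiber is the anticanonical model of $S_\mu$, whatever the tails are. It is constant on each connected component of the fiber over $s$. So only finitely many values of $\mu$ occur.
\end{proof}

\begin{lemma}\label{hyperelliptic}
The morphism $\psi$ is finite on $\Delta_H$.
\end{lemma}

\begin{proof}
The closed cone of curves of $\overline M_{0,12}/S_{12}$ is generated by F-curves \cite{fg}. These are the families in which one component with four distinguished points varies. Their classes are indexed by the partitions of 12 into four parts. It suffices to find in each class a curve which is not contracted. Let $d$ be the largest part, so that $3\leq d\leq9$.

If $d\geq6$, put these $d$ points on one fixed component. The varying component then lies in a tail of type $A_{11-d}$, and Lemma \ref{limits} applies.

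If $d\leq5$, the binary form has four roots, with the given multiplicities and varying cross-ratio. Let $p$ be a root of multiplicity $d$, and take an arc from the general locus of $\Delta_{A_{d-1}}$ along which $p$ persists. The curve $\Gamma_p$ degenerates to the double curve of secants through $p$. By Proposition \ref{local}(2), away from the tangent line it is locally $y^2=\sigma f(x)$.

A semistable limit of $C$ thus contains the double cover $C'$ of $\Pro^1$ branched at the roots of odd multiplicity. Nodes or tails are attached at all its points over multiple roots other than $p$. If $d\geq4$, the marked points specialize over $p$, so some point of $C'$ over $p$ is distinguished too. All these points remain distinguished after stabilization, since each leads to a cycle, a curve of positive genus or a marked point.

If all parts are odd, $C'$ is an elliptic curve with varying modulus. Otherwise $d\geq4$. If all parts are even, one component of $C'$ has distinguished points over all four roots. If two parts are odd, put the corresponding roots at $0,\infty$ and the others at $1,\lambda^2$, and let $C'\to\Pro^1$ be the squaring map. For $d=5$ the points $\pm1,\pm\lambda$ are distinguished. For $d=4$, one odd part is $3$. We may assume that it is at $0$ and that $p=\lambda^2$, and then $0,\pm1$ and one of $\pm\lambda$ are distinguished.

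In every case the limit of $C$ varies, so the curve is not contracted by Lemma \ref{limits}.
\end{proof}

\begin{theorem}\label{main}
The positive-dimensional fibers of $\psi:\tM\to M_F^\nu$ are exactly the lines $\Pro^1\times\{\mathrm{pt}\}$ in $\Delta_{A_5}=\Pro^1\times\sh{T}$. The restriction of $\psi$ to $\tM\setminus\Delta_{A_5}$ is an open immersion. The boundary of $M_F$ consists of six irreducible divisors, the images of $\Delta_{A_1},\dots,\Delta_{A_4}$, $\Delta_{D_4}$ and $\Delta_H$.
\end{theorem}

\begin{proof}
A point of $\tM$ lies over a GIT stable cubic, or on $\Delta_H$, $\Delta_{D_4}$ or $\Delta_{A_5}$. A point of $\Delta_{D_4}$ is determined up to finitely many choices by its three tails. By Lemmas \ref{limits}, \ref{stablelocus} and \ref{hyperelliptic}, a fiber of $\psi$ therefore has finitely many points outside $\Delta_{A_5}$, and its part in $\Delta_{A_5}$ has finite image in $\sh{T}$. The fibers are connected by Zariski's main theorem. So each is a point or one of the lines, and $\psi$ is an open immersion away from $\Delta_{A_5}$.

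By Theorem \ref{list}, the normalized stable surface at a general point of $\Delta_{A_5}$ depends only on two curves of genus two, each with a pair of conjugate points. These have eight moduli. There are finitely many possible gluings, since a gluing is an automorphism of the normalized boundary preserving its different, and the log canonical class of that curve is ample. Hence $\dim\psi(\Delta_{A_5})\leq8$, and some line is contracted. All the lines are numerically equivalent, so all are contracted.

Each line meets $\Delta_H$, so $\psi(\Delta_{A_5})\subset\psi(\Delta_H)$. The other six divisors are not contracted, and their images in $M_F$ are distinct by Theorem \ref{list}.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The normal stable degenerations of Fano surfaces are the smooth Fano surfaces and the surfaces $W(C)$ with $C$ smooth hyperelliptic of genus five.
\item The period map of \cite{act,ls} extends to a morphism from $M_F^\nu$ to the Baily--Borel compactification of the ball quotient.
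\item The intermediate Jacobian map extends to a morphism from $M_F^\nu$ to the second Voronoi compactification of $\sh{A}_5$.
\item The birational map from $M_F^\nu$ to the GIT quotient is not a morphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Non-normality is a closed condition, so by Theorem \ref{list} it holds along every boundary divisor except $\Delta_H$. The points of $\Delta_H$ on no other divisor are the smooth hyperelliptic curves. This proves (1).

By Theorem \ref{main}, a morphism from $\tM$ descends to $M_F^\nu$ exactly when it contracts the lines in $\Delta_{A_5}$. These lines map onto the curve of strictly semistable points in $P/\!/\mathrm{PGL}_5$. That curve survives in the GIT quotient, which gives (4). The period map is regular on $P/\!/\mathrm{PGL}_5$ and contracts the curve to a cusp \cite{act,ls}, which gives (2).

By \cite{cghl}, the intermediate Jacobian map is regular on $\tM$, lowers the dimension of $\Delta_{A_5}$, and restricts to the Torelli map on $\Delta_H$. The section $\Delta_{A_5}\cap\Delta_H\cong\sh{T}$ parameterizes pairs of genus two curves joined at conjugate points. The generalized Jacobian determines a general such curve up to finitely many choices. So an ample class pulls back to $\Pro^1\times\sh{T}$ as $\sh{O}(a)\boxtimes L$, with $a\geq0$ and $L$ big. This class is not big, so $a=0$. This proves (3).
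\end{proof}

\end{document}
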